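# Subregular representations and quantised Kleinian singularities in all types and all good characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Rumynin proved that, for $p>n$, the central reductions of a subregular reduced enveloping algebra of $\mathfrak{sl}_n$ are matrix algebras over central reductions of quantised Kleinian singularities. We prove this in every Dynkin type, for every good prime and every integral central character, singular or not. The isomorphism holds over the whole formal neighbourhood of the singular point. We deduce the dimensions of the simple modules, the Cartan matrices, and the extensions between distinct simple modules in all subregular blocks.

## 1. Introduction

### 1.1. Notation

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be either $GL_n$ with $n\ge2$ and $p$ arbitrary, or a simple simply connected group with $p$ very good. The latter means:

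- $p\nmid n$ in type $A_{n-1}$;
- $p\ge3$ in types $B,C,D$;
- $p\ge5$ in types $G_2,F_4,E_6,E_7$;
- $p\ge7$ in type $E_8$.

Write $\mathfrak g=\operatorname{Lie}G$ and $U=U(\mathfrak g)$. Let $W$ be the Weyl group, $h$ the Coxeter number, $N$ the number of positive roots, and $\rho$ a weight with value $1$ on each simple coroot.

Fix a subregular nilpotent $\chi\in\mathfrak g^*$, with reduced enveloping algebra $U_\chi$. For a weight $\lambda$, let $\mathfrak m_\lambda\subset U^G$ be the kernel of the Harish-Chandra character of highest weight $\lambda$. Put
$$U^\lambda=U/\mathfrak m_\lambda U,\qquad U_{\chi,\lambda}=U_\chi/\mathfrak m_\lambda U_\chi .$$
The $p$-centre of $U$ is $Z_p=k[\mathfrak g^{*(1)}]$. Let $(R,\mathfrak m)$ be the completed local ring at $\chi$ of a transverse slice to its orbit in the nilpotent cone $\mathcal N^{(1)}$ (see §3). Put
$$\widehat U_\lambda=R\otimes_{Z_p}U^\lambda,\qquad\text{so that}\qquad \widehat U_\lambda/\mathfrak m\widehat U_\lambda=U_{\chi,\lambda}.$$

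The Springer fibre of $\chi$ is a union of projective lines $C_1,\dots,C_\ell$. Each $C_i$ is a fibre of $G/B\to G/P_{\alpha(i)}$ for a simple root $\alpha(i)$. Their dual graph is the following Dynkin diagram $\Delta$, and $i\mapsto\alpha(i)$ is the folding map [Sl, §6.3].

| $G$ | $A,D,E$ | $B_n$ | $C_n$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $\Delta$ | the same | $A_{2n-1}$ | $D_{n+1}$ | $E_6$ | $D_4$ |

Let $Q$ be an orientation of the extended diagram of $\Delta$, with vertex set $I=\{0,1,\dots,\ell\}$. Let $\varepsilon_i\in\mathbb Z^I$ be the coordinate vectors, $(\,,)$ the symmetric Cartan form, and $\delta=(\delta_i)$ the minimal positive imaginary root. Set
$$r_i=\langle\lambda+\rho,\alpha(i)^\vee\rangle\quad(i\ge1),\qquad r_0=p-\sum_{i\ge1}\delta_ir_i .$$
By inspection, $\sum_{i\ge1}\delta_i\alpha(i)^\vee$ is the highest coroot. So $\lambda$ lies in the closed fundamental alcove exactly when all $r_i\ge0$. **We assume this throughout.** Every simple $U_\chi$-module is a $U_{\chi,\lambda}$-module for some such $\lambda$.

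For $\tau\in k^I$, Crawley-Boevey and Holland [CBH] defined
$$\Pi^\tau=k\overline Q\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\tau_ie_i\Big),\qquad \mathcal O^\tau=e_0\Pi^\tau e_0,$$
where $\overline Q$ is the double of $Q$. The algebra $\mathcal O^\tau$ is their deformation of the Kleinian singularity of type $\Delta$.

Grade $\Pi^0$ by path length, and let $Z_+$ be the positive part of its centre. Let $\widehat\Pi$ be its $Z_+$-adic completion, and put $\overline\Pi=\Pi^0/Z_+\Pi^0$. For $A=\widehat\Pi$ or $\overline\Pi$ and $d\in\mathbb N^I$, define the block matrix algebra
$$A[d]=\bigoplus_{i,j\in I}\operatorname{Mat}_{d_i\times d_j}(e_iAe_j).$$

### 1.2. Results

**Theorem.** *Let $\tau\in k^I$ be the reduction modulo $p$ of $r-\varepsilon_0$.*

1. *The algebra $\mathcal O^\tau$ is finite over its centre. The spectrum of the centre is a normal surface with exactly one singular point $\mathfrak n$, a rational double point of type $\Delta$.*
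2. *If $\widehat{\mathcal O}^\tau$ is the $\mathfrak n$-adic completion, there are $k$-algebra isomorphisms*
$$\widehat U_\lambda\cong\operatorname{Mat}_{p^{N-1}}(\widehat{\mathcal O}^\tau)\cong\operatorname{Mat}_{p^{N-1}}(\widehat\Pi[r]).$$
3. *They induce isomorphisms*
$$U_{\chi,\lambda}\cong\operatorname{Mat}_{p^{N-1}}(\mathcal O^\tau/\mathfrak n\mathcal O^\tau)\cong\operatorname{Mat}_{p^{N-1}}(\overline\Pi[r]).$$

Put $J=\{i\in I:r_i>0\}$ and $e_J=\sum_{i\in J}e_i$. Let $w_\lambda$ be the size of the dot orbit of $\lambda$ under $W$ on weights modulo $p$. Write $[i=j]$ for the Kronecker symbol.

**Corollary.**

(a) *The simple $U_{\chi,\lambda}$-modules are indexed by $J$, and $\dim L_i=r_ip^{N-1}$.*

(b) *$U_{\chi,\lambda}$ is Morita equivalent to $e_J\overline\Pi e_J$. Its Cartan matrix is $(2\delta_i\delta_j-[i=j])_{i,j\in J}$, and its dimension is $p^{2N-2}(2p^2-\sum_i r_i^2)$.*

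(c) *The projective cover $P_i$ of $L_i$ over $U_\chi$ satisfies $[P_i:L_j]=w_\lambda\delta_i\delta_j$ and $\dim P_i=w_\lambda\delta_ip^N$.*

(d) *The map $U^G\to\operatorname{End}_{U_\chi}(P_i)$ is surjective if and only if $\delta_i=1$.*

(e) *Let $(a_{uv})$ be the adjacency matrix of the extended diagram. Let $(c_{uv})$ be the Cartan matrix of the finite-dimensional preprojective algebra of the full subquiver on $I\setminus J$. For distinct $i,j\in J$,*
$$\dim\operatorname{Ext}^1_{U_\chi}(L_i,L_j)=a_{ij}+\sum_{u,v\notin J}a_{iu}c_{uv}a_{vj}.$$

For example, take $E_8$ and $p=7$, with $\lambda+\rho$ the fundamental weight of the trivalent node. There are two simple modules, both of dimension $7^{119}$, and $U_{\chi,\lambda}$ has Cartan matrix $\left(\begin{smallmatrix}1&12\\12&71\end{smallmatrix}\right)$.

### 1.3. Earlier work and what is new

Premet asked how subregular representations are related to noncommutative deformations of simple singularities. The best earlier results known to me are these.

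- Gordon and Rumynin [GR, Theorem 7.2] proved part 3 for $\mathfrak{sl}_n$ with $p>n$ (see §5.3 for the comparison). They outlined the case of regular weights in type $B$, and asked for smaller primes and other types.
- Jantzen treated types $A$ and $B$ in [J2]. In [J3] he found the simple modules, Cartan matrices and extensions between distinct simples for generic blocks in simply laced types. He also obtained partial results for other blocks and for two root lengths.
- Premet [Pr] showed that $U_\chi$ is a matrix algebra over a restricted finite $W$-algebra; see also [GT1]. For $\mathfrak{gl}_n$, Goodwin and Topley [GT2] gave presentations of these algebras in every characteristic.
- For $p>h$, Bezrukavnikov, Mirković and Rumynin [BMR, BMR2] described the derived categories geometrically. Bezrukavnikov and Mirković [BM] described regular blocks by the noncommutative Springer resolution. With the McKay correspondence [KV], this gives the Morita class of $U_{\chi,\lambda}$ for regular $\lambda$ and $p>h$.
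- In characteristic zero, subregular $W$-algebras are identified with quantised Kleinian singularities in [Lo]; see also [ACET]. Spreading out such an isomorphism gives information only for unspecified large $p$.

I claim no novelty in type $A$, nor for the Morita class at regular weights when $p>h$. To my knowledge, the new results are the isomorphisms for **all types, all good primes and all weights**, and the Corollary in this generality. The bound on $p$ no longer grows with the rank. In particular, the range $p<h$ is covered. There are no regular weights in that range, and the localisation theorems above do not apply.

Corollary (d) supplies the statement that [GR, §§4.4, 12.4] identify as missing for small primes and for type $B$. The graded refinement in [GR] uses a noncentral torus fixing $\chi$. Such a torus exists only in types $A$ and $B$, and I do not treat gradings here.

The proof identifies all three algebras with endomorphism rings of reflexive $R$-modules. For $\widehat U_\lambda$, derived localisation is replaced by a rigidity lemma for vector bundles (Lemma 2.2). For $\widehat{\mathcal O}^\tau$ and $\widehat\Pi$, we recover the singularity from the simple modules (Proposition 4.2).

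## 2. Bundles on the minimal resolution

In this section $(R,\mathfrak m)$ is a complete rational double point of type $\Delta$ over $k$. Let $Y\to\operatorname{Spec}R$ be its minimal resolution, with exceptional curves $C_1,\dots,C_\ell$. Coherent sheaves on $Y$ have $H^2=0$ and finite-dimensional $H^1$. Let $Y_m$ be defined by the $m$-th power of the ideal of $\bigcup C_i$.

We use the following results. The first three hold in every characteristic.

**(R1)** The degrees on the $C_i$ give $\operatorname{Pic}Y\cong\mathbb Z^\ell$ [VdB, §3.4].

**(R2)** There are vector bundles $\mathcal M_0=\mathcal O_Y,\mathcal M_1,\dots,\mathcal M_\ell$ with
$$\operatorname{rk}\mathcal M_i=\delta_i,\qquad\deg(\mathcal M_i|_{C_j})=[i=j],\qquad\operatorname{Ext}^1(\mathcal M_i,\mathcal M_j)=0.$$
The modules $M_i=\Gamma(Y,\mathcal M_i)$ are precisely the indecomposable reflexive $R$-modules, and $\operatorname{Hom}_Y(\mathcal M_i,\mathcal M_j)=\operatorname{Hom}_R(M_i,M_j)$. See [AV] and [VdB, §§3.2, 3.5].

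**(R3)** The bundle $\bigoplus\mathcal M_i$ induces a derived equivalence between $Y$ and $\operatorname{End}_R(\bigoplus M_i)$. For $i\ne0$, the $i$-th simple module corresponds to $\mathcal O_{C_i}(-1)[1]$ [VdB, §§3.2, 3.5]. So for distinct nonzero $i,j$, the space $\operatorname{Ext}^1$ between these simples has dimension $C_i\cdot C_j$.

**(R4)** If $p$ is good for $\Delta$, then $R$ is determined up to isomorphism by $\Delta$ [Ar]. This applies in all cases of §1.1.

For $d\in\mathbb N^I$, put
$$E(d)=\operatorname{End}_R\Big(\bigoplus_iM_i^{\oplus d_i}\Big).$$

The first lemma is standard.

**Lemma 2.1.** *Every Azumaya algebra on $Y$ is $\mathcal End(\mathcal E)$ for a vector bundle $\mathcal E$.*

*Proof.* Each $Y_m$ is a curve over an algebraically closed field, so its Brauer group vanishes [CS, §5.6]. Two splitting bundles differ by a line bundle. The maps $\operatorname{Pic}Y_{m+1}\to\operatorname{Pic}Y_m$ are onto, since the obstruction lies in a coherent $H^2$. Hence splitting bundles on the $Y_m$ can be chosen compatibly. Now apply Grothendieck's existence theorem. ∎

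The next proof adapts the familiar open orbit argument for rigid quiver representations.

**Lemma 2.2.** *Let $\mathcal E,\mathcal F$ be vector bundles on $Y$ with the same rank and the same degree on each $C_i$. If $\operatorname{Ext}^1(\mathcal E,\mathcal E)=0=\operatorname{Ext}^1(\mathcal F,\mathcal F)$, then $\mathcal E\cong\mathcal F$.*

*Proof.* Let $n$ be the rank. After a common twist, both bundles are globally generated. By (R1) they have the same determinant $\mathcal L$.

Linear dependence of $n-1$ sections at a given point is a condition of codimension two. So $n-1$ general sections are independent along the curve $Y_1$. They are then independent everywhere, since all closed points of $Y$ lie on $Y_1$. Thus both bundles are extensions of $\mathcal L$ by $\mathcal O_Y^{n-1}$.

Regard $V=\operatorname{Ext}^1(\mathcal L,\mathcal O_Y^{n-1})$ as a finite-dimensional affine space over $k$. Let $\mathcal G$ be the universal extension on $Y\times V$, and choose $v\in V$ with $\mathcal G_v\cong\mathcal E$.

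Fix $m$. Since $H^2$ vanishes, $H^1(Y_m,\mathcal End\,\mathcal E)$ is a quotient of $H^1(Y,\mathcal End\,\mathcal E)=0$. By cohomology and base change, the isomorphism $\mathcal E|_{Y_m}\to\mathcal G_v|_{Y_m}$ extends to a homomorphism over a neighbourhood of $v$. As $Y_m$ is proper, it is an isomorphism over a smaller neighbourhood. The same holds for $\mathcal F$. The two open sets meet because $V$ is irreducible. Hence $\mathcal E|_{Y_m}\cong\mathcal F|_{Y_m}$ for every $m$.

The spaces $H_m=\operatorname{Hom}(\mathcal E|_{Y_m},\mathcal F|_{Y_m})$ are finite-dimensional, and their inverse limit is $\operatorname{Hom}(\mathcal E,\mathcal F)$. By the Mittag-Leffler property, the image of the limit in $H_1$ equals the image of $H_m$ for large $m$. It therefore contains an isomorphism. Any lift of this isomorphism to $Y$ is an isomorphism. ∎

## 3. The enveloping algebra

Let $\mathcal B=G/B$, where $B$ corresponds to the negative roots. Let $\mathcal L(\lambda)$ be the line bundle attached to $\lambda$. It has degree $\langle\lambda,\alpha^\vee\rangle$ on the fibres of $G/B\to G/P_\alpha$. Let $\mu:T^*\mathcal B\to\mathcal N$ be the Springer resolution.

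Under our hypotheses, coadjoint orbit maps are separable, $\mathcal N$ is normal, and
$$R\Gamma(T^*\mathcal B,\mathcal O)=k[\mathcal N]=S(\mathfrak g)/(S(\mathfrak g)^G_+).\tag{1}$$
See [J4, §§2, 7, 8] and [BK, Chapter 5].

**The slice.** The Frobenius twist of $\mu$ is the Springer resolution for $G^{(1)}\cong G$. We keep the names $\chi$ and $C_i$ for the twisted point and curves. Choose an affine subspace $S\subset\mathfrak g^{*(1)}$ through $\chi$, complementary to the tangent space of the orbit. It is cut out by affine linear functions $f_1,\dots,f_{2N-2}$. Put
$$R=\widehat{\mathcal O}_{S\cap\mathcal N^{(1)},\chi},\qquad Y=\operatorname{Spec}R\times_{\mathcal N^{(1)}}T^*\mathcal B^{(1)}.$$

Then $R$ is a rational double point of type $\Delta$, with minimal resolution $Y$. This is the theorem of Brieskorn and Slodowy [Sl], and we recall why it needs no larger $p$.

The action map $G^{(1)}\times S\to\mathfrak g^{*(1)}$ is smooth near $G^{(1)}\times\{\chi\}$. By base change and (1), $R$ is normal of dimension two and $Y$ is a resolution with $H^1(Y,\mathcal O)=0$. Its exceptional curves are the $C_i$. The functions $f_j$ form a regular sequence along these curves, so adjunction in the symplectic variety $T^*\mathcal B^{(1)}$ shows that $\omega_Y$ is trivial. Thus every $C_i$ is a $(-2)$-curve.

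**Differential operators.** Let $\mathcal D_\lambda$ be the sheaf of crystalline differential operators on $\mathcal L(\lambda)$. We need three facts from [BMR, §§1–2 and Proposition 3.4.1]. None of them requires $p>h$.

**(D1)** $\mathcal D_\lambda$ is an Azumaya algebra of degree $p^N$ on $T^*\mathcal B^{(1)}$, and $Z_p$ acts through $\mu^{(1)}$.

**(D2)** Its restriction to the zero section is $\mathcal End(\mathrm{Fr}_*\mathcal L(\lambda))$.

**(D3)** The natural map $U^\lambda\to R\Gamma(\mathcal D_\lambda)$ is an isomorphism.

The usual proof of (D3) also covers $GL_n$ with $p\mid n$. By (1), $\mathcal D_\lambda$ has no higher cohomology and $\operatorname{gr}\Gamma(\mathcal D_\lambda)=k[\mathcal N]$. The basic invariants lift to the Capelli elements of $U^G$, so $k[\mathcal N]$ surjects onto $\operatorname{gr}U^\lambda$. The composite $k[\mathcal N]\to\operatorname{gr}U^\lambda\to k[\mathcal N]$ is the identity, which proves the claim.

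**Proposition 3.1.** *There is an isomorphism of $R$-algebras $\widehat U_\lambda\cong\operatorname{Mat}_{p^{N-1}}(E(r))$.*

*Proof.* By Lemma 2.1, $\mathcal D_\lambda|_Y=\mathcal End(\mathcal E)$ for a bundle $\mathcal E$ of rank $p^N$.

*Step 1: cohomology.* Make the flat base change to $A=\widehat{\mathcal O}_{\mathfrak g^{*(1)},\chi}$. Since $\mathcal D_\lambda$ is locally free, its Koszul complex on the $f_j$ resolves $\mathcal D_\lambda|_Y$. By (D3), $R\Gamma(Y,\mathcal End\,\mathcal E)$ is therefore the Koszul complex of the $f_j$ on $A\otimes_{Z_p}U^\lambda$. This complex lies in degrees $\le0$, and its $H^0$ is $\widehat U_\lambda$. Hence
$$\operatorname{End}(\mathcal E)=\widehat U_\lambda,\qquad\operatorname{Ext}^1(\mathcal E,\mathcal E)=0.\tag{2}$$

*Step 2: degrees.* Fix $i\ge1$. Pull $\mathcal D_\lambda$ back along
$$C_i\times\mathbb A^1\to T^*\mathcal B^{(1)},\qquad(b,t)\mapsto(b,t\chi).$$
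The Brauer group of $\mathbb P^1\times\mathbb A^1$ embeds in $\operatorname{Br}(\mathbb P^1_{k(t)})=\operatorname{Br}(k(t))=0$ [CS, §§3.5, 5.6]. So the pullback has a splitting bundle. Its degree on $C_i\times\{t\}$ is independent of $t$.

At $t=1$ this bundle differs from $\mathcal E|_{C_i}$ by a line bundle. At $t=0$ it differs from $\mathrm{Fr}_*\mathcal L(\lambda)|_{C_i}$ by a line bundle, by (D2). Therefore
$$\deg\mathcal E|_{C_i}\equiv\deg\mathrm{Fr}_*\mathcal L(\lambda)|_{C_i}\pmod{p^N}.$$

Filter $\mathrm{Fr}^*\mathrm{Fr}_*\mathcal L(\lambda)$ by powers of the ideal of the diagonal. The associated graded bundle is $\mathcal L(\lambda)\otimes\operatorname{Sym}(\Omega_{\mathcal B})/(p\text{-th powers})$. If $x_1,\dots,x_N$ are the Chern roots of $\Omega_{\mathcal B}$, its Chern roots are $c_1\mathcal L(\lambda)+\sum m_jx_j$ with $0\le m_j<p$.

On a line of type $\alpha(i)$, the bundle $\mathcal L(\lambda)$ has degree $r_i-1$ and $\Omega_{\mathcal B}$ has degree $-2$. So $\mathrm{Fr}^*\mathrm{Fr}_*\mathcal L(\lambda)$ has degree
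$$p^N(r_i-1)-p^N(p-1)=p^N(r_i-p)$$
there. Frobenius has degree $p$ on the line. Dividing by $p$ gives
$$\deg\mathcal E|_{C_i}\equiv p^{N-1}r_i\pmod{p^N}.$$

*Step 3: rigidity.* By (R1), we can twist $\mathcal E$ so that $\deg\mathcal E|_{C_i}=p^{N-1}r_i$ for all $i\ge1$. This does not affect (2). Since all $r_i\ge0$, we can form
$$\mathcal F=\bigoplus_{i\in I}\mathcal M_i^{\oplus p^{N-1}r_i}.$$
By (R2), $\mathcal F$ has no self-extensions and has the same degrees as $\mathcal E$. Its rank is $p^{N-1}\sum_{i\in I}\delta_ir_i=p^N$. Lemma 2.2 gives $\mathcal E\cong\mathcal F$. Now use (2) and (R2). ∎

## 4. Deformed preprojective algebras

For now let $\tau\in k^I$ be arbitrary, and write $\Pi=\Pi^\tau$. Put $s=1$ if $\tau\cdot\delta=0$, and $s=p$ otherwise. Write $|\delta|=\sum\delta_i$ and
$$X_\tau=\{\beta\in\mathbb Z^I:\tau\cdot\beta=0\text{ in }k\}.$$
Taking the trace of the defining relation shows that dimension vectors of finite-dimensional modules lie in $X_\tau$. The roots of $Q$ are the nonzero $\beta\in\mathbb Z^I$ with $(\beta,\beta)\le2$. Each root is positive or negative.

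The following results hold in every characteristic.

**(P1)** $\Pi^0$ is prime and noetherian of Gelfand–Kirillov dimension two [BGL]; see also [CB1]. Since $\operatorname{gr}\Pi=\Pi^0$ [CBK, §2.1], the same holds for $\Pi$.

**(P2)** $\Pi$ is 2-Calabi–Yau, of global dimension at most two. For finite-dimensional modules,
$$\dim\operatorname{Ext}^1(L,L')=\dim\operatorname{Hom}(L,L')+\dim\operatorname{Hom}(L',L)-(\underline{\dim}\,L,\underline{\dim}\,L').$$
See [CBK, Theorem 1.1 and §2.2].

**(P3)** Let $\beta\in X_\tau$ be a positive root, and consider its decompositions into two or more positive roots in $X_\tau$. If $\beta$ is real and has no such decomposition, there is a simple module of dimension vector $\beta$. If $\beta$ is imaginary and all such decompositions involve only real roots, the simple representations of dimension vector $\beta$ form a variety of dimension $\sum\beta_i^2+1$ in the representation space. These are cases of [CB2, Theorem 1.2].

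**Lemma 4.1.** *$\Pi$ has PI degree $s|\delta|$ and is finite over its centre $Z$. The ring $Z$ is a normal affine domain of dimension two, and $Ze_0\cong Z$ is the centre of $\mathcal O^\tau$.*

*Proof.* The second case of (P3) applies to $\beta=s\delta$. Let $\mathfrak a$ be the intersection of the annihilators of the simple modules of this dimension vector.

Suppose $\mathfrak a\ne0$. By (P1), the semiprime affine algebra $\Pi/\mathfrak a$ has GK dimension at most one. By [SSW], it is finite over its centre, which has dimension at most one. The central character is a morphism from the variety in (P3) to the spectrum of this centre. Its fibres are finite unions of orbits of dimension $\sum\beta_i^2-1$. So the variety has dimension at most $\sum\beta_i^2$, a contradiction.

Thus $\mathfrak a=0$, and $\Pi$ has PI degree $s|\delta|$. In particular, all simple modules are finite-dimensional. By Calabi–Yau duality they all have projective dimension two.

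Stafford and Zhang [SZ] proved the following. A prime noetherian PI ring of finite global dimension, whose simple modules all have the same projective dimension, is integral over its centre, and that centre is a Krull domain. As $\Pi$ is affine, Shirshov's theorem and the Artin–Tate lemma now show that $\Pi$ is finite over $Z$ and that $Z$ is affine. It has dimension two by (P1).

Finally, $\mathcal O^\tau\otimes_Z\operatorname{Frac}Z$ is central simple over $\operatorname{Frac}Z$. So the centre of $\mathcal O^\tau$ is finite and birational over $Z$, and equals $Z$ by normality. ∎

**Proposition 4.2.** *Suppose $\Pi$ has simple modules $S_i$, $i\in I$, whose dimension vectors $\gamma_i$ satisfy*
$$(\gamma_i,\gamma_j)=(\varepsilon_i,\varepsilon_j),\qquad\sum_i\delta_i\gamma_i=s\delta.\tag{3}$$
*Then the $S_i$ lie over one maximal ideal $\mathfrak n$ of $Z$, and $\mathfrak n$ is the unique singular point of $\operatorname{Spec}Z$. Moreover, $\widehat Z_{\mathfrak n}\cong R$, and for some diagram automorphism $\sigma$ fixing $0$,*
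$$\Pi\otimes_Z\widehat Z_{\mathfrak n}\cong\operatorname{End}_R\Big(\bigoplus_{j\in I}\bigoplus_{i\in I}M_{\sigma(i)}^{\oplus(\gamma_i)_j}\Big).$$
*Here $e_j$ corresponds to the projection onto the $j$-th outer summand.*

*Proof.* *Step 1: the simple modules.* By (3), the coefficient vector of a linear relation among the $\gamma_i$ lies in the radical $\mathbb Q\delta$ of the form. Since $\sum\delta_i\gamma_i\ne0$, the $\gamma_i$ are linearly independent. By (P2),
$$\dim\operatorname{Ext}^1(S_i,S_j)=-(\varepsilon_i,\varepsilon_j)\qquad(i\ne j).\tag{4}$$
The diagram is connected, so all $S_i$ lie over one maximal ideal $\mathfrak n$.

Let $S$ be any other simple module, with dimension vector $\beta$. By (P2), $(\beta,\gamma_i)\le0$ for all $i$. But $\sum\delta_i(\beta,\gamma_i)=(\beta,s\delta)=0$, so all these numbers vanish. Thus $\beta\in\mathbb Z\delta\cap X_\tau=\mathbb Zs\delta$. Lemma 4.1 then forces $\beta=s\delta$.

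A simple module whose dimension equals the PI degree lies over an Azumaya point, and is the only simple module there [BG, III.1.6]. So the simple modules over $\mathfrak n$ are exactly the $S_i$, and $\Pi$ is Azumaya away from $\mathfrak n$. Since $\Pi$ has finite global dimension, $Z$ is regular away from $\mathfrak n$.

*Step 2: a commutative corner.* Put $R'=\widehat Z_{\mathfrak n}$ and $\Lambda=\Pi\otimes_ZR'$. By excellence, $R'$ is a normal domain. Let $K$ be an algebraic closure of its fraction field. Then $\Lambda\otimes_{R'}K$ is a matrix algebra, in which $e_j$ has rank $s\delta_j$ by Step 1.

Choose a primitive idempotent $g_i\in\Lambda$ for each $S_i$. Let $m_i$ be its rank in this matrix algebra. A primitive decomposition of $e_j$ contains exactly $(\gamma_i)_j$ conjugates of $g_i$. Comparing ranks gives $\sum m_i\gamma_i=s\delta$, so $m_i=\delta_i$.

In particular $m_0=1$, and normality gives $g_0\Lambda g_0=R'$. The $R'$-module $N_i=g_i\Lambda g_0$ has rank $\delta_i$, and
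$$e_j\Lambda g_0\cong\bigoplus_iN_i^{\oplus(\gamma_i)_j}.\tag{5}$$

*Step 3: $\Lambda$ is an endomorphism ring.* Choose a Noether normalisation $T=k[[x,y]]\subset R'$. Finite length $\Lambda$-modules form a block of the finite length $\Pi$-modules, so their bounded derived category is 2-Calabi–Yau. By [IR, Theorem 3.2], $\Lambda$ is then a symmetric $T$-order of global dimension two. Being a symmetric order means that $\Lambda$ is Cohen–Macaulay and $\operatorname{Hom}_T(\Lambda,T)\cong\Lambda$ as bimodules.

Taking the corner at $g_0$ gives $\operatorname{Hom}_T(R',T)\cong R'$. So $R'$ is Gorenstein.

Put $M=\Lambda g_0$. The map $\Lambda\to\operatorname{End}_{R'}(M)$ is an isomorphism on the punctured spectrum, where $\Lambda$ is Azumaya and $g_0$ has rank one. Both sides are reflexive, so it is an isomorphism. Consequently the $N_i$ are indecomposable and pairwise non-isomorphic.

*Step 4: all reflexive modules occur.* We use Auslander's argument. A reflexive $R'$-module $F$ is the kernel of a map of finite free modules. Since $R'$ is a summand of $M$, the $\Lambda$-module $\operatorname{Hom}_{R'}(M,F)$ is the kernel of a map of projective modules. It is projective because $\Lambda$ has global dimension two. Multiplying by $g_0$ shows that $F$ is a summand of a sum of copies of $M$. So the $N_i$ are all the indecomposable reflexive modules.

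*Step 5: the singularity.* By Step 4, the class group of $R'$ is finite. A complete normal surface singularity over $k$ with finite class group is rational [Li, Theorem 17.4]. Being also Gorenstein and having a non-free reflexive module, $R'$ is a rational double point.

Its indecomposable reflexive modules have ranks $\delta_i$. This multiset determines the ADE type, so $R'$ has type $\Delta$ by (R2). By (R4), $R'\cong R$.

Now $N_i\cong M_{\sigma(i)}$ for a permutation $\sigma$ of $I$ fixing $0$. Comparing (4) with (R3) shows that $\sigma$ is an automorphism of $\Delta$, and hence of the extended diagram. The last assertion follows from Step 3 and (5). ∎

**Lemma 4.3.** *If $\tau$ is the reduction of $\tilde\tau=r-\varepsilon_0$, there are simple modules satisfying (3) with $(\gamma_i)_0=r_i$ for all $i\in I$.*

*Proof.* Here $\tilde\tau\cdot\delta=p-1$, so $s=p$. Define
$$\varphi:\mathbb Z^I\to\mathbb Z^I,\qquad\varphi(\beta)=\beta+(\tilde\tau\cdot\beta)\delta.$$
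This map preserves the form, and
$$\varphi(\delta)=p\delta,\qquad\varphi(\beta)_0=r\cdot\beta,\qquad\tilde\tau\cdot\varphi(\beta)=p(\tilde\tau\cdot\beta).$$
Its determinant is $1+\tilde\tau\cdot\delta=p$, which is the index of $X_\tau$. So $\varphi$ is an isometry onto $X_\tau$. It maps the roots of $Q$ bijectively onto the roots in $X_\tau$.

The roots in $X_\tau$ with $0$-th coordinate zero are the images of the roots supported on the proper subset $I\setminus J$. They form a finite root system $\Psi$, possibly empty, with base $\{\varphi(\varepsilon_i):i\notin J\}$. The positive roots of $Q$ lying in $\Psi$ form a positive system. Choose $w$ in the Weyl group of $\Psi$ carrying the base into that positive system.

The element $w$ is a product of reflections in roots of $\Psi$. It therefore preserves the form, the lattice $X_\tau$, the vector $\delta$ and all $0$-th coordinates. So $\gamma_i=w\varphi(\varepsilon_i)$ satisfies (3) and $(\gamma_i)_0=r_i$.

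Each $\gamma_i$ is a positive real root. For $i\notin J$ this holds by the choice of $w$, and for $i\in J$ it holds because $r_i>0$. Hence the positive roots in $X_\tau$ are exactly the vectors $\sum\beta_i\gamma_i$ with $\beta$ a positive root. By linear independence, no $\gamma_i$ is a sum of two or more of them. Now apply (P3). ∎

## 5. Proofs of the main results

### 5.1. The Theorem

Apply Proposition 4.2 to $\tau=0$ and the vertex simple modules. Here $\mathfrak n=Z_+$. We obtain $\widehat\Pi\cong\operatorname{End}_R(\bigoplus_iM_{\sigma(i)})$, with $e_i$ the $i$-th projection.

Every diagram automorphism lifts to a graded automorphism of $\Pi^0$, since reversing an arrow is compensated by $a\mapsto a^*$, $a^*\mapsto-a$. It follows that
$$\widehat\Pi[d]\cong E(d)\cong E(d\circ\sigma')\tag{6}$$
as $k$-algebras, for every $d\in\mathbb N^I$ and every diagram automorphism $\sigma'$.

Now take $\tau$ as in the Theorem. Part 1 follows from Lemmas 4.1 and 4.3 and Proposition 4.2. Taking the corner at $e_0$ in that proposition and using (6) gives
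$$\widehat{\mathcal O}^\tau\cong E(r)\cong\widehat\Pi[r].$$
Together with Proposition 3.1, this proves part 2.

Since $R$ is normal, the centre of $E(r)$ is $R$. So in each algebra of part 2, the centre is the complete local ring over which we constructed that algebra. Dividing by its maximal ideal proves part 3. ∎

### 5.2. The Corollary

Part (a) and the Morita equivalence in (b) follow from part 3, because $\overline\Pi$ is basic with primitive idempotents $e_i$.

**(b)** The dimension of $e_i\overline\Pi e_j$ is the minimal number of generators of $H=\operatorname{Hom}_R(M_j,M_i)$. This is a reflexive module of rank $\delta_i\delta_j$.

First, a reflexive module of rank $t$ without free summands has exactly $2t$ minimal generators. To see this, write $R=k[[x,y,z]]/(f)$ with $f$ of order two. If the module has $m$ minimal generators, it comes from an $m\times m$ matrix factorisation of $f$ with non-unit entries [Ei]. Up to units, the two determinants are $f^t$ and $f^{m-t}$. Comparing orders gives $2t\ge m$ and $2(m-t)\ge m$, so $m=2t$.

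Next, the trace pairing identifies $H^*$ with $\operatorname{Hom}_R(M_i,M_j)$. The maximal rank of a free summand of $H$ is the rank of this pairing modulo $\mathfrak m$. If $u\in\operatorname{rad}\operatorname{End}(M_j)$, then $u^q\in\mathfrak m\operatorname{End}(M_j)$ for a large power $q$ of $p$. Thus $\operatorname{tr}(u)^q=\operatorname{tr}(u^q)\in\mathfrak m$. On the other hand, $\operatorname{tr}(1)=\delta_j\ne0$ in $k$, because $p$ is good.

So the pairing has rank $[i=j]$ modulo $\mathfrak m$, and $H$ has $2\delta_i\delta_j-[i=j]$ minimal generators. The dimension formula follows from $\sum_{i\in I}\delta_ir_i=p$.

**(c)** The ring $U^G$ is finite over $Z_p^G$, whose augmentation ideal maps to zero in $R$. So the image of $U^G$ in $R\otimes_{Z_p}U$ is finite-dimensional. Let $A_\lambda$ be the direct factor of $R\otimes_{Z_p}U$ on which $\mathfrak m_\lambda$ is nilpotent. It is free over $R$, and it surjects onto $\widehat U_\lambda$ with nilpotent kernel.

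For $i\in J$, lift the projection onto one copy of $M_i$ to an idempotent $g_i\in A_\lambda$. Then
$$[P_i:L_j]=\operatorname{rk}_R\,g_jA_\lambda g_i.$$

We compute this rank over an algebraic closure $K$ of $\operatorname{Frac}R$. The algebra $A_\lambda\otimes_RK$ is the $\lambda$-component of a reduced enveloping algebra with regular nilpotent $p$-character. Such a component has a single simple module, whose projective cover $P$ has length $w_\lambda$ [J1, §10].

By Proposition 3.1, $g_i$ has rank $\delta_i$ on this simple module. Therefore $(A_\lambda\otimes K)g_i\cong P^{\oplus\delta_i}$ and $\dim g_jP=w_\lambda\delta_j$. This gives $[P_i:L_j]=w_\lambda\delta_i\delta_j$. The formula for $\dim P_i$ then follows from (a).

**(d)** By (b), the quotient $\operatorname{End}(P_i)/\mathfrak m_\lambda\operatorname{End}(P_i)$ has dimension $2\delta_i^2-1$. The ideal $\mathfrak m_\lambda$ acts nilpotently. By Nakayama's lemma, $U^G$ surjects onto $\operatorname{End}(P_i)$ exactly when this dimension is one.

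**(e)** On an extension of $L_i$ by $L_j$, an element of $\mathfrak m_\lambda$ induces a homomorphism $L_i\to L_j$, which must be zero. So we may compute over $U_{\chi,\lambda}$. The required number is then the dimension of the $(j,i)$ component of $\operatorname{rad}/\operatorname{rad}^2$ for $e_J\overline\Pi e_J$.

This component is spanned by the paths from $i$ to $j$ with no interior vertex in $J$. Since $i\ne j$, multiples of $Z_+$ consist of paths with an interior vertex in $J$. The same is true of multiples of the relations at vertices of $J$. The only surviving relations are thus the preprojective relations of the subquiver on $I\setminus J$, applied in the interior of a path.

Paths of length one contribute $a_{ij}$. Longer paths contribute $\sum_{u,v\notin J}a_{iu}c_{uv}a_{vj}$. ∎

### 5.3. Comparison with Gordon–Rumynin

In type $A_{n-1}$, take arrows $a_i:i\to i+1$ for $i\in\mathbb Z/n$, composed from right to left. The algebra $\mathcal O^\tau$ is generated by
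$$a=a_{n-1}\cdots a_0,\qquad b=a_0^*\cdots a_{n-1}^*,\qquad z=a_0^*a_0.$$
The defining relations and $\sum\tau_i=-1$ give
$$za=a(z+1),\qquad zb=b(z-1),\qquad ba=v(z),\qquad ab=v(z-1),$$
where $v(z)=\prod_{i=0}^{n-1}(z-r_1-\dots-r_i)$.

These relations define Hodges' algebra $T(v)$, a domain of GK dimension two. Since $\mathcal O^\tau$ also has GK dimension two, $T(v)\cong\mathcal O^\tau$. By [GR, §6.4], $\mathfrak n=(a^p,b^p,z^p-z)$. So $\mathcal O^\tau/\mathfrak n\mathcal O^\tau$ is their algebra $t(v)$, and $N-1=(n^2-n-2)/2$.

Our $U_{\chi,\lambda}$ is their $\tilde U_{\chi,\lambda}$, which they identify with their $U_{\chi,\lambda}$ in [GR, §4.18]. Thus part 3 of the Theorem specialises to the isomorphism of [GR, Theorem 7.2].
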